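# A short proof that leaf conjugacies and center holonomies are Hölder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pugh, Shub and Wilkinson proved that the canonical leaf conjugacy of a normally hyperbolic system is bi-Hölder, and that the perturbed holonomies are Hölder, in two cases: when the center-stable and center-unstable bundles are $C^1$, and when the lamination is uniformly compact and dynamically coherent. We deduce both theorems from one elementary lemma about iteration. In the first case we need only a Lipschitz center lamination. In the second we do not need dynamical coherence.

## 1. Introduction

### Setting

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, normally hyperbolic at a lamination $\mathcal L$ of a compact set $\Lambda$. Foliations are the case $\Lambda=M$. Thus $f$ permutes the leaves, the plaques are $C^1$ and vary continuously in the $C^1$ topology, and there is a continuous invariant dominated splitting
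$$T_\Lambda M=E^+\oplus T\mathcal L\oplus E^-,\qquad E^+=E^u,\quad E^-=E^s .$$
Choose continuous functions $1<\lambda_\pm<\omega_\pm$ on $\Lambda$ with
$$\lambda_\pm(x)\|v\|<\|Df^{\pm1}v\|<\omega_\pm(x)\|v\|\qquad(0\ne v\in E^\pm_x).\tag{1}$$
The inequalities are strict, so we may take the metric to be smooth. Put $N=E^+\oplus E^-$. Write $d_{\mathcal L}$ for distance along leaves, and $P(y)$ for the ball about $y$ in its leaf, of a fixed small radius $\rho$.

The lamination is called:

- *uniformly compact* if its leaves are compact and have uniformly bounded volume;
- *Lipschitz* if there is $K_0$ such that $d(x',P(y))\le K_0\,d(x,P(y))$ whenever $d(x,y)$ and $d_{\mathcal L}(x,x')$ are small enough;
- *plaque expansive* if there is $\delta>0$ such that $x_0\in P(y_0)$ for all sequences in $\Lambda$ satisfying
$$d_{\mathcal L}(fx_k,x_{k+1}),\quad d_{\mathcal L}(fy_k,y_{k+1}),\quad d(x_k,y_k)\ \le\ \delta\qquad(k\in\mathbb Z).\tag{2}$$

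A $C^1$ foliation is Lipschitz, because its plaques are parallel in $C^1$ charts.

A *transversal* is a compact embedded $C^1$ disc $\tau$, of any dimension, with $T_x\tau\cap T_x\mathcal L=0$ for $x\in\tau\cap\Lambda$. Let $X\subset\Lambda$ be a compact subset of a transversal. A *holonomy map* is the end map $H=H_1$ of a homotopy $H_t:X\to\Lambda$ that starts at the inclusion, moves each point within its leaf, and ends in a transversal. The usual holonomy maps on compact domains have this form, and so do their inverses.

The leaf conjugacy is defined by the following theorem, which gives no transverse modulus of continuity.

**Stability Theorem** (Hirsch–Pugh–Shub [HPS, §§6–7]). *Suppose $\mathcal L$ is plaque expansive. Fix a smooth bundle $\widetilde N$, defined near $\Lambda$, that approximates $N$. Every $g$ that is $C^1$-close to $f$ is normally hyperbolic at a lamination $\mathcal L_g$ of a compact set $\Lambda_g$, and there is a canonical homeomorphism $h:\Lambda\to\Lambda_g$ taking leaves onto leaves. Uniformly in $x$, as $g\to f$:*

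- **(S1)** *$h(x)=\exp_xu(x)$, where $u(x)\in\widetilde N_x$ and $u(x)\to0$;*
- **(S2)** *the splitting of $g$ at $h(x)$ tends to that of $f$ at $x$;*
- **(S3)** *the map $F=h^{-1}gh$ satisfies $d_{\mathcal L}(Fx,fx)\to0$.*

### Previous results

Hölder regularity for perturbations of skew products is due to Niţică and Török (see [PSW, §3]), Gorodetski [G], and Ilyashenko and Negut [IN]. The most general results I know are the two main theorems of Pugh, Shub and Wilkinson [PSW].

**Theorem A.** *If $\mathcal L$ is a foliation and $E^{cu},E^{cs}$ are $C^1$, then $h$ is bi-Hölder. The center, center-unstable and center-stable foliations of $g$ have bi-Hölder holonomy.*

**Theorem B.** *If $\mathcal L$ is uniformly compact and dynamically coherent, then it is plaque expansive, $h$ is bi-Hölder, and the leaf holonomies are Hölder.*

Plaque expansivity is due to [HPS] for $C^1$ foliations and to Carrasco [C] in the setting of Theorem B. Bohnet and Bonatti [BB] proved coherence and plaque expansivity for uniformly compact center foliations of the whole manifold. Damjanović, Wilkinson and Xu [DWX] refined the exponents for certain fibered systems. I know of no other proof of Theorem A or B in full generality. Recent work such as [WW] still refers to [PSW].

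### Results

Let $0<\theta<1$.

**Theorem 1.** *Suppose $\mathcal L$ is Lipschitz and $\omega_\pm(x)^\theta<\lambda_\pm(x)$ for all $x\in\Lambda$. Then $\mathcal L$ is plaque expansive. For $g$ sufficiently $C^1$-close to $f$, the maps $h$ and $h^{-1}$ are $\theta$-Hölder, and the holonomy maps of $\mathcal L_g$ are $\theta^2$-Hölder.*

**Theorem 2.** *Suppose $\mathcal L$ is uniformly compact and $\omega_\pm(x)^\theta<\lambda_\pm(x')$ whenever $x,x'$ lie in the same leaf. Then $\mathcal L$ is plaque expansive. For $g$ sufficiently $C^1$-close to $f$, the maps $h$, $h^{-1}$ and the holonomy maps of $\mathcal L$ and $\mathcal L_g$ are $\theta$-Hölder.*

*For a holonomy map of $\mathcal L$ into a transversal tangent to $T\mathcal L\oplus E^+$ at its points in $\Lambda$, only the inequality with sign $+$ is needed. The same holds with $-$ in place of $+$.*

Both conditions on $\theta$ hold when $\theta$ is small, so Theorem 2 contains Theorem B. If $E^\pm=0$, the condition with that sign is no restriction, since $\lambda_\pm,\omega_\pm$ can be taken to be nearby constants.

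To obtain Theorem A, recall that $E^{cu}$ and $E^{cs}$ have integral manifolds through every point, namely the center-unstable and center-stable manifolds of the leaves [HPS, §6]. When these bundles are $C^1$, the Frobenius theorem gives invariant $C^1$ foliations $\mathcal W^{cu}$ and $\mathcal W^{cs}$, and $\mathcal L$ is $C^1$ too. The map $f$ is normally hyperbolic at all three, with $E^+=0$ for $\mathcal W^{cu}$ and $E^-=0$ for $\mathcal W^{cs}$. Apply Theorem 1 to each.

In the notation of [PSW], the condition in Theorem 1 is $\widehat\nu<\widehat\mu^\theta$ and $\nu<\mu^\theta$. We therefore obtain the exponents announced for Theorem A in [PSW, §4]. For Theorem B, that section prints the same pointwise condition, but the proof in [PSW, §10] compares rates at different points of a leaf. Section 6 below shows that the literal pointwise version is false, which is why Theorem 2 states the condition leafwise.

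### What is new

The main contribution is the proof. The proof of Theorem A in [PSW] uses a Hölder invariant section theorem over a non-separable base, uniform bundle charts, two fiber contractions, an intersection lemma for holonomies, and a suspension that turns conjugacies into holonomies. Their proof of Theorem B works separately in center-stable and center-unstable leaves, joins the estimates by coherence, and suspends again.

We need none of these steps. We follow the displacement from a point to a nearby plaque, forwards or backwards in time, until it is no longer small. The Stability Theorem is the only dynamical result used in proving Theorems 1 and 2. The argument also gives three improvements:

1. Theorem A needs only a Lipschitz center lamination, and no regularity of $E^{cu}$ or $E^{cs}$.
2. Its leaf conjugacy has exponent $\theta$. This is announced in [PSW, §4], but the proof in [PSW, §9] gives $\theta^2$.
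3. Theorem B holds for laminations without dynamical coherence.

Iterating up to a definite scale is the classical proof that conjugacies of hyperbolic sets are Hölder [KH, §19.1]. It also appears, inside center-unstable leaves, in [PSW, §10]. Expressing hyperbolicity by saying that either $f$ or $f^{-1}$ expands a given small distance follows Fathi [F]. Lemma 4 is a form of a theorem of Epstein [E], which we prove directly.

## 2. The escape lemma

**Lemma 1.** *Let $a,b:Z\to[0,\infty)$ be functions on a set, with $b\le B$. Let $\varepsilon>0$ and $\lambda_0>1$. Suppose that whenever $a(z)<\varepsilon$, there are $z'\in Z$ and $\lambda\ge\lambda_0$ with*
$$b(z')\ge\lambda\, b(z),\qquad a(z')^\theta\le\lambda\, a(z)^\theta .$$
*Then $b\le B\varepsilon^{-\theta}a^\theta$.*

*Proof.* Suppose $b(z)>0$, and repeat the step $z\mapsto z'$ while $a<\varepsilon$. The process stops, because $b$ grows geometrically and is bounded. If $Q$ is the product of the factors $\lambda$ used, then $Qb(z)\le B$ and $\varepsilon^\theta\le Qa(z)^\theta$. Eliminate $Q$. ∎

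## 3. Displacement from a point to a plaque

The words *small* and *close* refer to thresholds independent of the points considered. These thresholds and the constants $C$ may depend on $f$, on $g$, and on any given holonomy map. On a compact space it suffices to prove a Hölder estimate for close pairs.

Statements about $g$ presuppose plaque expansivity. In each theorem we will prove that first, using only statements about $f$.

### The displacement

Give $N$ the norm $|v|=\max(\|v^+\|,\|v^-\|)$, where $v^\pm\in E^\pm$ are the components of $v$. Let $\Pi_x:T_xM\to N_x$ be the projection along $T_x\mathcal L$.

Fix $r\ll\rho$, and let $x,y\in\Lambda$ with $d(x,y)\le r$. Since $T\mathcal L$ is uniformly continuous, $\exp_x^{-1}P(y)$ is the graph of a $C^1$ map of small slope from a neighborhood of $0$ in $T_x\mathcal L$ to $N_x$. Denote its value at $0$ by
$$[x,y]\in N_x .$$
Thus $\exp_x[x,y]$ is the point where $P(y)$ crosses the normal disc at $x$.

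The vector $[x,y]$ is continuous in $(x,y)$, and its norm is comparable to $d(x,P(y))$. It vanishes exactly when $x\in P(y)$. It does not change as $y$ moves along a leaf path within distance $r$ of $x$. Here a *leaf path* is a continuous path in one leaf. Such a path is continuous for $d_{\mathcal L}$, since a leaf meets a lamination box in countably many plaques.

Within distance $O(d(x,y))$ of the origin, the slope of the graph tends uniformly to zero with $d(x,y)$. Hence
$$[x,y]=\Pi_x\exp_x^{-1}y+o(d(x,y)).\tag{3}$$
Short chords of a transversal are nearly tangent to it, so for close $x,y$ this gives
$$|[x,y]|\le C\,d(x,y),\qquad\text{and}\qquad d(x,y)\le C\,|[x,y]|\ \text{ on a given transversal.}\tag{4}$$
The same notation and facts apply to $\mathcal L_g$.

### Induced maps

Let
$$V=\{v\in N_x:\ x\in\Lambda,\ \exp_xv\in\Lambda\}.$$
Call $x$ the *base* of $v$, and $\exp_xv$ its *tip*. If $k$ is a homeomorphism between two of our laminations that takes leaves onto leaves, define
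$$k_*v=[kx,\,k(\exp_xv)]$$
for small $v\in V$. This map is continuous, and $|k_*v|\to0$ uniformly as $|v|\to0$. For close $x,y$,
$$k_*[x,y]=[kx,ky].\tag{5}$$
Indeed, a short leaf path joins $y$ to the tip of $[x,y]$, and $k$ takes it to a leaf path near $kx$. It follows that $(k'k)_*=k'_*k_*$ on small vectors.

We now have two ways to measure a small vector, and two dynamics:
$$\ell_0(v)=|v|,\quad T_0^\pm=(f^{\pm1})_*\,;\qquad\quad \ell_1(v)=|h_*v|,\quad T_1^\pm=(F^{\pm1})_*\,.$$
Since $v=(h^{-1})_*h_*v$, on small vectors we have
$$\ell_0(v)\to0\iff\ell_1(v)\to0.\tag{6}$$

**Lemma 2.** *Let $i\in\{0,1\}$, and let $v\in V$ be small, with base $x$. Then*
$$\ell_i(T_i^\pm v)\le\omega_\pm(x)\,\ell_i(v)\quad\text{for both signs,}$$
$$\ell_i(T_i^\pm v)\ge\lambda_\pm(x)\,\ell_i(v)\quad\text{for at least one sign.}$$
*For $i=0$, any sign with $|v|=\|v^\pm\|$ gives the second inequality.*

*Proof.* By (3) and the invariance of $N$,
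$$T_0^\pm v=Df^{\pm1}v+o(|v|).$$
The linear term satisfies both inequalities by (1), because $Df^{\pm1}$ contracts $E^\mp$. By compactness it does so with a uniform margin, which absorbs the error.

By (S1) and (S2), when $g$ is close to $f$ it satisfies (1) at $h(x)$ with the same numbers $\lambda_\pm(x),\omega_\pm(x)$. Apply the case just proved to $g$ and $h_*v$, and use $h_*T_1^\pm=(g^{\pm1})_*h_*$. ∎

### Adjacent vectors

Fix a small $\sigma\le r/4$, independent of $g$. Call $[x,y]$ and $[x',y']$ *adjacent* if
$$d(x,y),\quad d(x',y'),\quad d_{\mathcal L}(x,x'),\quad d_{\mathcal L}(y,y')\ \le\ \sigma .$$
The maps $f^{\pm1}$ are Lipschitz along leaves, so (S3) gives $d_{\mathcal L}(F^nx,f^nx)\to0$ for each fixed $n\in\mathbb Z$. Using (5), we obtain two sources of adjacent vectors.

- **(A1)** If $g$ is close to $f$ and $v$ is small, then $T_1^\pm v$ is adjacent to $T_0^\pm v$.
- **(A2)** If (2) holds with $\delta$ small and $v_k=[x_k,y_k]$, then $v_{k\pm1}$ is adjacent to $T_0^\pm v_k$.

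### Reduction to a transverse estimate

**Lemma 3.** *Let $g$ be close to $f$. If $\ell_1\le C\ell_0^\theta$ and $\ell_0\le C\ell_1^\theta$ on small vectors, then $h$ and $h^{-1}$ are $\theta$-Hölder.*

*Proof.* By (4) and (5), it suffices to show that for close $x,y$,
$$d(hx,hy)\le C\big(d(x,y)+|[hx,hy]|\big),\qquad d(x,y)\le C\big(d(hx,hy)+|[x,y]|\big).\tag{7}$$
By (S1), the graph of $h$ lies in the fixed smooth submanifold
$$S=\{(x,\exp_xu):u\in\widetilde N_x,\ \|u\|<r\}\subset M\times M .$$
For $x\in\Lambda$, the space $T_{(x,x)}S=\{(\xi,\xi'):\xi'-\xi\in\widetilde N_x\}$ meets both $T_x\mathcal L\times0$ and $0\times T_x\mathcal L$ trivially. By compactness, (S1) and (S2), the space $T_{(x,hx)}S$ meets both $T_x\mathcal L\times0$ and $0\times T_{hx}\mathcal L_g$ trivially when $g$ is close to $f$.

Suppose the first inequality in (7) fails. Then there are $x_n\ne y_n$ converging to a point $x$ with
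$$d(x_n,y_n)+|[hx_n,hy_n]|=o(d_n),\qquad d_n=d(hx_n,hy_n).$$
In a chart, divide the chord from $(x_n,hx_n)$ to $(y_n,hy_n)$ by $d_n$. A subsequence converges to a nonzero vector $(0,\xi')\in T_{(x,hx)}S$. By (3) for $\mathcal L_g$, we have $\xi'\in T_{hx}\mathcal L_g$, a contradiction. In the same way, failure of the second inequality gives a nonzero vector of $T_{(x,hx)}S$ in $T_x\mathcal L\times0$. ∎

## 4. Proof of Theorem 1

For adjacent vectors $v=[x,y]$ and $w=[x',y']$ we have $w=[x',y]$. As $\sigma$ is small, the Lipschitz hypothesis gives $K\ge1$, independent of $g$, with
$$K^{-1}|v|\le|w|\le K|v|\qquad\text{for adjacent }v,w.\tag{8}$$

Replace $f,g$ by $f^n,g^n$, and the rates by their products along orbit segments, keeping $h$ and $K$. Properties (1) and (S1)–(S3) persist. Taking every $n$th term in (2) gives sequences of the same kind for $f^n$, with $\delta$ multiplied by a constant. Choosing $n$ large, independently of $g$, we may therefore assume
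$$\lambda_\pm/K\ge2,\qquad (K\omega_\pm)^\theta\le\lambda_\pm/K.\tag{9}$$

**Plaque expansivity.** Let $v_k$ be as in (A2). Lemma 2, (8) and (9) give
$$\max(|v_{k-1}|,|v_{k+1}|)\ge2|v_k|\qquad(k\in\mathbb Z).$$
The sequence $|v_k|$ is bounded, so it vanishes. Thus $x_0\in P(y_0)$.

**The conjugacy.** By Lemma 2, (A1) and (8), each of the functions $\ell=\ell_0$ and $\ell=\ell_1$ satisfies, for small $v$ with base $x$,
$$\ell(T_1^\pm v)\le K\omega_\pm(x)\,\ell(v)\quad\text{for both signs,}$$
$$\ell(T_1^\pm v)\ge K^{-1}\lambda_\pm(x)\,\ell(v)\quad\text{for at least one sign.}$$

Let $Z=\{v\in V:|v|\le\eta\}$ with $\eta$ small. Let $(a,b)$ be either $(\ell_0,\ell_1)$ or $(\ell_1,\ell_0)$. Given $v\in Z$, choose a sign for which $b$ satisfies the lower bound, and put
$$v'=T_1^\pm v,\qquad\lambda=\lambda_\pm(x)/K .$$
If $a(v)$ is small enough, then $v'\in Z$ by (6). By (9), Lemma 1 applies. The two choices of $(a,b)$ give
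$$\ell_1\le C\ell_0^\theta,\qquad \ell_0\le C\ell_1^\theta.\tag{10}$$
By Lemma 3, $h$ and $h^{-1}$ are $\theta$-Hölder.

**Holonomy.** Let $H=H_1$ be a holonomy map of $\mathcal L_g$. For close $x,y$ in its domain, put
$$v_t=[h^{-1}H_tx,\ h^{-1}H_ty],$$
so that $h_*v_t=[H_tx,H_ty]$. By uniform continuity these vectors are small, and there is $m$, independent of $x,y$, such that $v_{j/m}$ and $v_{(j+1)/m}$ are adjacent for $0\le j<m$. Hence $\ell_0(v_1)\le K^m\ell_0(v_0)$. By (4) and (10), with $C$ changing at each step,
$$d(Hx,Hy)\le C\ell_1(v_1)\le C\ell_0(v_1)^\theta\le C\ell_0(v_0)^\theta\le C\ell_1(v_0)^{\theta^2}\le C\,d(x,y)^{\theta^2}.$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

A *slide* is a continuous path in $V$ whose bases stay in one leaf and whose tips stay in one leaf. Write $v\sim w$ if a slide joins $v$ to $w$. This is an equivalence relation. If $x_t,y_t$ are leaf paths with $d(x_t,y_t)\le r$, then $[x_t,y_t]$ is a slide. In particular, adjacent vectors are equivalent.

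**Lemma 4.** *If $\mathcal L$ is uniformly compact, then $\sup\{|w|:w\sim v\}\to0$ uniformly as $|v|\to0$.*

*Proof.* The plaques $P(y)$ have volume bounded below, so the leaves have uniformly bounded intrinsic diameter. Hence there is $m$ such that any two points of a leaf are joined by a chain $p_0,\dots,p_m$ with
$$d(p_j,p_{j+1})\le r,\qquad [p_j,p_{j+1}]=0.$$
These conditions are closed, and they force the chain to lie in one leaf. By compactness, lying in the same leaf is a closed relation on $\Lambda$.

Suppose $v_n\sim w_n$, $|v_n|\to0$ and $|w_n|\ge\varepsilon>0$. Pass to a subsequence along which the bases of $v_n$, and therefore their tips, converge to a point of a leaf $L$. This leaf is a compact embedded $C^1$ submanifold, so its short chords are nearly tangent to it. After decreasing $\varepsilon$, no $w\in N$ with $|w|=\varepsilon$ has both base and tip in $L$.

By stopping the slides early, we may assume $|w_n|=\varepsilon$. Any accumulation point of $(w_n)$ then has norm $\varepsilon$, and has base and tip in $L$ by the first paragraph. This is a contradiction. ∎

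A slide starting at a sufficiently small vector therefore stays small, and $T_0^\pm$ maps it to a slide. Together with (A1), this gives
$$v\text{ small},\quad v\sim w\quad\Longrightarrow\quad T_i^\pm v\sim T_j^\pm w\qquad(i,j\in\{0,1\}).\tag{11}$$

**Plaque expansivity.** Let $v_k$ be as in (A2), and let $W$ be the set of vectors equivalent to some $v_k$. If $\delta$ is small, all vectors of $W$ are small by Lemma 4. By (A2) and the case $i=j=0$ of (11), we have $T_0^\pm W\subset W$. Lemma 2 now gives
$$\sup_W|w|\ge(\min\lambda_\pm)\sup_W|w|,$$
where the minimum is over $\Lambda$ and both signs. So every $v_k$ vanishes.

**The main estimate.** We claim that for all $i,j\in\{0,1\}$,
$$\ell_j(w)\le C\,\ell_i(v)^\theta\qquad\text{whenever $v$ is small and }w\sim v.\tag{12}$$
Fix a small $\eta$ and put
$$Z=\{(v,w):v\sim w,\ |v|\le\eta,\ |w|\le\eta\},\qquad a=\ell_i(v),\qquad b=\ell_j(w).$$
Let $(v,w)\in Z$ have bases $x,x'$, which lie in the same leaf. By Lemma 2, there is a sign such that, with $\lambda=\lambda_\pm(x')$,
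$$\ell_j(T_j^\pm w)\ge\lambda\,\ell_j(w),\qquad \ell_i(T_i^\pm v)^\theta\le\omega_\pm(x)^\theta\ell_i(v)^\theta\le\lambda\,\ell_i(v)^\theta .$$
If $a$ is small enough, then $(T_i^\pm v,T_j^\pm w)\in Z$ by (6), Lemma 4 and (11). Lemma 1 gives (12) on $Z$. By Lemma 4, this covers all equivalent pairs with $v$ small.

**The conjugacy.** Take $w=v$ and $i\ne j$ in (12), and apply Lemma 3.

**Holonomy.** Let $H$ be a holonomy map of $\mathcal L$. For close $x,y$, the path $[H_tx,H_ty]$ is a slide. By (4) and the case $i=j=0$ of (12),
$$d(Hx,Hy)\le C|[Hx,Hy]|\le C|[x,y]|^\theta\le C\,d(x,y)^\theta .$$
For $\mathcal L_g$, use the slide $[h^{-1}H_tx,h^{-1}H_ty]$ and the case $i=j=1$.

**The one-sided statement.** Take $i=j=0$, and restrict $Z$ to pairs in which $w$ satisfies the lower bound of Lemma 2 with sign $+$. This property passes from a small $w\ne0$ to $T_0^+w$, because the sign $-$ would lead back to the shorter vector $w$. The proof of (12) on this restricted set therefore uses only the sign $+$.

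If the target transversal is tangent to $T\mathcal L\oplus E^+$, then (3) and (4) show that $w=[Hx,Hy]$ satisfies $\|w^-\|=o(|w|)$. By Lemma 2 it has the required property, so the holonomy estimate above applies. The other sign is symmetric. ∎

## 6. The condition in Theorem 2 cannot be made pointwise

This example is not used in the proofs.

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. On $\mathbb T^2\times S^1$, take a smooth map
$$f(p,t)=(A_tp,\,t)$$
that is $C^1$-close to $A\times\mathrm{id}$, with $A_tp=c(t)Ap$ near $p=0$ for a nonconstant function $c$ close to $1$. Let $e^{\chi(t)}$ be the expanding eigenvalue of $c(t)A$, which is also its norm. Choose $t_0,t_1$ with $\chi(t_1)<\chi(t_0)$.

As a perturbation of $A\times\mathrm{id}$, the map $f$ has a uniformly compact, dynamically coherent center foliation by circles [HPS], each crossing every torus $\mathbb T^2\times\{t\}$ once. The invariant leaf near $O=\{0\}\times S^1$ consists of fixed points, so it equals $O$. The bundles $E^\pm$ are lines. Hence, for any $\theta<1$, the rates can be chosen with $\omega_\pm(x)^\theta<\lambda_\pm(x)$ everywhere.

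Let $p\ne0$ be close to $0$ on the expanding axis, and let $L\neq O$ be the leaf through $(p,t_0)$. Put $o=(0,t_0)$ and $x_n=f^{-n}(p,t_0)$. In the flat metric,
$$d(x_n,o)=\|p\|e^{-n\chi(t_0)} .$$
Let $H$ be the holonomy from level $t_0$ to level $t_1$. Then $f^n(Hx_n)\in L$, and $L$ is at positive distance from $O$. Near $O$, at level $t$, the map $f$ multiplies distance to $O$ by at most $e^{\chi(t)}$. Therefore
$$d(Hx_n,Ho)\ge C^{-1}e^{-n\chi(t_1)}.$$
So $H$ is not $\theta$-Hölder for any $\theta>\chi(t_1)/\chi(t_0)$.

The same obstruction applies to the conjugacy. Let $g(p,t)=(A_tp,\psi(t))$, where $\psi$ is arbitrarily $C^1$-close to the identity and has an attracting fixed point $t_1$ whose basin contains $t_0$. Every full $g$-orbit staying near $O$ lies in $O$. Thus $h(O)=O$, and $h(o)=o$ by (S1).

Now $g^n(hx_n)\in h(L)$, which is at positive distance from $O$. The circle coordinate of $g^k(hx_n)$ tends to $t_1$ as $k\to\infty$, uniformly for large $n$. Hence
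$$d(hx_n,ho)\ge e^{-n(\chi(t_1)+o(1))},$$
and $h$ is not $\theta$-Hölder for any $\theta>\chi(t_1)/\chi(t_0)$.
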